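\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the melting rates for radial solutions of the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Kriventsov and G. S. Weiss recently proved that every radial solution of the one-phase or two-phase Stefan problem with a vanishing ball of ice melts at the rate found by M. A. Herrero and J. J. L. Vel\'azquez. In dimension $n\ge3$, the radius at time $t$ before extinction is
\[
g(t)=c_n\sqrt t\,|\log t|^{-\frac1{n-2}}(1+o(1)).
\]
We give a short proof of their theorem for all $n\ge2$, including the value of $c_n$. The proof works directly with the distributional equation and needs only textbook facts about the heat equation. The function $g$ is never differentiated, so neither regularity nor monotonicity of the interface has to be established.
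\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Stefan problem in its enthalpy form,
\begin{equation}\label{eq:stefan}
\partial_t\theta(u)=\Delta u,\qquad
\theta(s)=\begin{cases}s+1,&s>0,\\ s,&s\le0.\end{cases}
\end{equation}
The unknown $u$ is a temperature, the set $\{u>0\}$ is occupied by water, and its complement by ice. One speaks of the \emph{one-phase} problem if $u$ vanishes in the ice, and of the \emph{two-phase} problem if it is negative there.

Suppose that $u$ is radial and that the ice is a ball which disappears at time $0$. Write $g(t)$ for its radius at time $-t$. M. A. Herrero and J. J. L. Vel\'azquez \cite{HV} constructed examples in which $g(t)/\sqrt t$ tends to zero at an explicit slow rate, and asked whether this behavior is general. D. Kriventsov and G. S. Weiss showed that it is.

\begin{theorem}[{\cite[Theorem 1.1]{KW}}]\label{thm:main}
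Let $n\ge2$, and let $u$ be a radial solution of \eqref{eq:stefan}, with one or two phases, which satisfies hypotheses (1)--(4) of Section \ref{sec:prelim}. If $n\ge3$, then as $t\searrow0$,
\[
g(t)=c_n\sqrt t\,|\log t|^{-\frac1{n-2}}(1+o(1)),\qquad
c_n=\left(\frac{2(4\pi)^{n/2}}{(n-2)^2\omega_{n-1}}\right)^{\frac1{n-2}},
\]
where $\omega_{n-1}$ is the area of the unit sphere in $\R^n$. If $n=2$, then
\[
g(t)=\sqrt t\,\exp\Big(-\sqrt{\tfrac12|\log t|}+o\big(\sqrt{|\log t|}\big)\Big).
\]
\end{theorem}

The purpose of this paper is to give a short and self-contained proof. We first place it among earlier results and then describe how it works.

\subsection{Existing literature}

The solutions in \cite{HV} are obtained by matching an inner expansion near the ice with an outer expansion at distance $\sqrt t$. M. Had\v zi\'c and P. Rapha\"el \cite{HR} revisited the planar construction and proved stability of the fundamental rate in the radial class. Both works concern particular families of solutions.

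For one phase, the time primitive of the temperature introduced by G. Duvaut \cite{D} solves a parabolic obstacle problem, and much is known without symmetry. A. Figalli, X. Ros-Oton and J. Serra \cite{FRS} analyzed the singular set by means of monotonicity formulas. G. Fioravanti, X. Ros-Oton and C. Torres-Latorre \cite{FRT} bounded the extinction rate from above and below. In a recent preprint, Z. Long \cite[Section 8]{L} obtains exact asymptotics for the temperature and the ice, with a constant that agrees with $c_n$ in the isotropic case. These results assume a nonnegative temperature, so they do not contain Theorem \ref{thm:main}.

The only earlier proof of the full theorem that we know of is the one in \cite{KW}. It represents $u$ by a heat potential on the interface with density $g'$, and evaluates this potential on the interface itself. To do so, the authors use the smoothness of $g$ and prove that $0<g'\le Cg/t$ for small $t$, by a Bernstein estimate and several barriers. A sharp analysis of the singular integral in three time regimes then leads to an asymptotic ODE. We arrive at an equivalent ODE without any of these steps. In exchange, we do not obtain the bounds on $g'$ that \cite{KW} proves in addition to Theorem \ref{thm:main}.

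\subsection{Ideas from the proof}

Let $h(t)=g^2(t)/t$, and let $m(t)$ be the maximum of $|u|$ on $[-t,0]\times\bar B_{\sqrt t}$. The main point is that, after parabolic rescaling, $u/m(t)$ tends to $1$ away from the axis $\{x=0\}$ and to $0$ on the axis. The reason is that the latent heat of the ice is negligible at this scale. A blow-up limit therefore solves the heat equation in the whole space, and being nonnegative and of polynomial growth, it is constant.

Given this, we test the equation twice. Take $n\ge3$ for illustration. Integrating in time up to extinction gives a radial Poisson equation whose source contains the indicator function of the ice, and solving it yields
\[
h(t)\approx 2(n-2)\,m(t).
\]
Testing with the heat kernel shows that a Gaussian mean $E(t)$ of $\theta(u)-1$ satisfies
\[
E(t)\approx m(t),\qquad tE'(t)\approx\frac{\omega_{n-1}}{2(4\pi)^{n/2}}\,h^{n/2}(t).
\]
Together these form a separable first-order ODE for $E$. Both computations involve only the position of the interface and not its speed.

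The individual tools are not new. The two relations are integrated counterparts of the inner and outer expansions of \cite{HV}. The Poisson equation comes from Duvaut's transform, and it appears in \cite[Section 3.2]{KW}, where it gives an upper bound for $u$; here we use it as an identity, and it gives the sharp constant. Gaussian weights have been standard in the study of parabolic singularities since the work of Y. Giga and R. V. Kohn \cite{GK}. Blowing up at scales which maximize a weighted norm, in order to apply a Liouville theorem, is a familiar device in regularity theory; see L. Simon \cite{Si} and J. Serra \cite{Se}. For one phase, our constant limit is related to the caloric quadratic second blow-ups of \cite[Proposition 6.7]{FRS}. The final integration of the ODE is essentially that of \cite[Section 6]{KW}.

Section \ref{sec:prelim} lists the hypotheses and the facts about the heat equation that we use. Section \ref{sec:pde} solves the Poisson equation and deduces rough bounds on $h$ and $m$. The blow-up is carried out in Section \ref{sec:blowup}. We derive the ODE in Section \ref{sec:relations} and integrate it in Section \ref{sec:ode}.

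\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $u$ is a radial function on $[-1,0]\times\bar B_R$ which solves \eqref{eq:stefan} in the sense of distributions in the interior. For radial functions we write $f(r)$ for the value on $|x|=r$. Our hypotheses are:
\begin{enumerate}
\item $u$ is continuous on $[-1,0]\times\bar B_R$.
\item $g$ is continuous on $[0,1]$, and $0<g<R/2$ on $(0,1]$.
\item $g(0)=0$.
\item For $0\le t\le1$, we have $u(-t,x)>0$ if $|x|>g(t)$, and $u(-t,x)\le0$ if $|x|<g(t)$.
\end{enumerate}
These are the hypotheses of \cite{KW}, except that (4) does not ask $u$ to be either identically zero or strictly negative in the ice. Only a neighborhood of the origin will matter. By continuity $u(-t,g(t))=0$ for $t>0$, and hence $u(0,0)=0$.

We reverse time once and for all, and set
\[
v(t,x)=u(-t,x),\qquad \chi(t,x)=\mathbf 1_{\{|x|<g(t)\}},\qquad L=\partial_t+\Delta,\qquad h(t)=\frac{g^2(t)}t .
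\]
Since $\theta(v)=v+1-\chi$ almost everywhere, \eqref{eq:stefan} becomes
\begin{equation}\label{eq:v}
Lv=\partial_t\chi .
\end{equation}
In particular $Lv=0$ in $\{v\ne0\}$, where $\chi$ is locally constant. The map $t\mapsto(v-\chi)(t,\cdot)$ is continuous from $[0,1]$ to $L^1(B_R)$. Approximating the indicator function of $[t_1,t_2]\subseteq[0,1]$ by smooth cutoffs therefore gives
\begin{equation}\label{eq:weak}
\int(v-\chi)\phi\,dx\,\Big|_{t=t_1}^{t=t_2}
=\int_{t_1}^{t_2}\!\!\int\big[v\,(\partial_t\phi-\Delta\phi)-\chi\,\partial_t\phi\big]\,dx\,dt
\end{equation}
for every smooth $\phi$ on $[t_1,t_2]\times\bar B_R$ which vanishes near $|x|=R$.

We need two standard facts about the heat equation, stated here for $L$. First, distributional solutions of $Lw=0$ are smooth and obey the interior estimates
\begin{equation}\label{eq:interior}
|\partial_t^jD_x^\alpha w(t,x)|\le C(n,j,\alpha)\,\rho^{-2j-|\alpha|}\max_{[t,t+\rho^2]\times\bar B_\rho(x)}|w|
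\end{equation}
whenever the equation holds near the cylinder on the right (see \cite[Section 2.3.3]{E}).

The second is the \emph{maximum principle}. Let $D\subset\{t>0\}$ be bounded and open, and let $f\in C(\bar D)$ be smooth with $Lf\ge0$ in $D\cap\{f>0\}$. If $f\le0$ on $\partial D\cap\{t>0\}$, then $f\le0$ in $\bar D$. Otherwise $f-\eps/t$ would have a positive maximum in $D$ for small $\eps>0$, although $L(f-\eps/t)>0$ at that point.

The notation $f_1\sim f_2$ means that $f_1/f_2\to1$ as $t\searrow0$.

\section{PDE estimates on the radius and the temperature}\label{sec:pde}

For a bounded radial function $f$, put
\[
P_r[f]=\int_0^r\rho^{1-n}\int_0^\rho f(\sigma)\,\sigma^{n-1}\,d\sigma\,d\rho .
\]
Then $x\mapsto P_{|x|}[f]$ has Laplacian $f$ and vanishes at the origin. Moreover $P_r[1]=\frac{r^2}{2n}$, so that $|P_r[f]|\le\frac{r^2}{2n}\sup_{B_r}|f|$. The following identity determines the radius of the ice from the temperature.

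\begin{lemma}\label{lem:poisson}
For $0<t\le1$ and $0<r<R$,
\begin{equation}\label{eq:poisson}
P_r[\chi(t,\cdot)]=\int_0^t\big[v(s,r)-v(s,0)\big]\,ds+P_r\big[v(t,\cdot)-v(0,\cdot)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $U(x)=\int_0^tv(s,x)\,ds$. Apply \eqref{eq:weak} on $[0,t]$ with test functions independent of time. As $\chi(0,\cdot)=0$, we find
\[
\Delta U=f:=\chi(t,\cdot)+v(0,\cdot)-v(t,\cdot)\qquad\text{in }B_R .
\]
Thus $U(x)-P_{|x|}[f]$ is radial and harmonic in a ball, hence constant. This gives $U(r)-U(0)=P_r[f]$, which is \eqref{eq:poisson}.
\end{proof}

A first consequence is that the ice is small on the parabolic scale. This is known: \cite[Lemma 3.1]{KW} derives it from a barrier of I. Kim and N. Po\v z\'ar \cite{KP}.

\begin{lemma}\label{lem:thin}
We have $h(t)\to0$ as $t\searrow0$.
\end{lemma}

\begin{proof}
Let $\mu(t)$ be the maximum of $|v|$ on $[0,t]\times\bar B_{g(t)}$. It tends to $0$ because $v$ is continuous and $v(0,0)=0$. Taking $r=g(t)$ in \eqref{eq:poisson} and dividing by $t$ gives $\frac h{2n}\le2\mu+\frac hn\mu$. Hence $h\le8n\mu$ as soon as $\mu\le1/4$.
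\end{proof}

Fix $0<t_0<\min\{1,R^2\}$ such that $h<1$ on $(0,t_0]$. For $0<t\le t_0$ define
\[
m(t)=\max_{[0,t]\times\bar B_{\sqrt t}}|v|,\qquad
w^t(s,y)=\frac{v(ts,\sqrt t\,y)}{m(t)}\quad\text{for }0\le s\le\frac{t_0}t,\ \ |y|^2\le\frac{t_0}t .
\]
The function $m$ is positive, continuous and nondecreasing, and
\begin{equation}\label{eq:normal}
\max_{[0,1]\times\bar B_1}|w^t|=1 .
\end{equation}
Now take $r=\sqrt t$ in \eqref{eq:poisson} and divide by $t\,m(t)$. The result is
\begin{equation}\label{eq:inner}
\frac{\ell(t)}{m(t)}=\int_0^1\big[w^t(s,1)-w^t(s,0)\big]\,ds+P_1\big[w^t(1,\cdot)-w^t(0,\cdot)\big],
\end{equation}
where, with $h=h(t)$,
\begin{equation}\label{eq:ell}
\ell(t):=\frac h{2n}+\frac{h^{n/2}}n\int_{\sqrt h}^1\rho^{1-n}\,d\rho
=\begin{cases}
\dfrac h{2(n-2)}-\dfrac{h^{n/2}}{n(n-2)},&n\ge3,\\[3mm]
\dfrac h4\Big(1+\log\dfrac1h\Big),&n=2.
\end{cases}
\end{equation}

To pass to the limit in $w^t$ we need two rough lower bounds for $m$.

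\begin{lemma}\label{lem:rough}
We have $h^{n/2}(t)/m(t)\to0$ as $t\searrow0$. There is also a $\delta>0$ such that $m(t)\ge\delta t$ on $(0,t_0]$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal} and \eqref{eq:inner}, $\ell\le3m$. By \eqref{eq:ell} and Lemma \ref{lem:thin}, $h^{n/2}/\ell\to0$. This proves the first claim.

For the second, let $D=\{(t,x):0<2nt<|x|^2<t_0\}$. As $h<1$, we have $v>0$ on $\bar D\setminus\{(0,0)\}$. Choose $\delta>0$ with $v\ge\delta t_0$ on the compact set $\bar D\cap\{|x|^2=t_0\}$. The function $f=\delta(|x|^2-2nt)-v$ solves $Lf=0$ in $D$ and is nonpositive on $\partial D\cap\{t>0\}$. The maximum principle gives $v(0,x)\ge\delta|x|^2$ for $|x|^2\le t_0$, and so $m(t)\ge\delta t$.
\end{proof}

\section{The blow-up limit}\label{sec:blowup}

Call $t\in(0,t_0]$ a \emph{good scale} if $m(\sigma)\le(\sigma/t)^{3/2}m(t)$ for all $\sigma\in[t,t_0]$. At a good scale,
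\begin{equation}\label{eq:growth}
|w^t(s,y)|\le\max\{1,s,|y|^2\}^{3/2}
\end{equation}
on the whole domain of $w^t$. We first find the limit of $w^t$ along good scales, and then show that every small scale is within a factor $2$ of a good one. Write $\Omega=[0,\infty)\times(\R^n\setminus\{0\})$.

\begin{lemma}\label{lem:good}
Let $t_k\to0$ be good scales and $w_k=w^{t_k}$. Then $w_k\to1$ uniformly on compact subsets of $\Omega$, and $w_k(\cdot,0)\to0$ uniformly on $[0,1]$.
\end{lemma}

\begin{proof}
Since the sequence is arbitrary, it is enough to prove this along a subsequence.

\emph{Step 1: the limit solves the heat equation across the axis.} By \eqref{eq:v},
\[
Lw_k=\partial_sF_k,\qquad F_k(s,y)=\frac1{m(t_k)}\,\mathbf 1_{\{|y|^2<s\,h(t_ks)\}}.
\]
For fixed $S\ge1$ and $0<s\le S$ we have $m(t_ks)\le S^{3/2}m(t_k)$. Lemma \ref{lem:rough} then gives
\[
\int F_k(s,y)\,dy=|B_1|\,s^{n/2}\,\frac{h^{n/2}(t_ks)}{m(t_k)}
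\le|B_1|\,S^{\frac{n+3}2}\sup_{0<\sigma\le St_k}\frac{h^{n/2}(\sigma)}{m(\sigma)}\longrightarrow0,
\]
so $F_k\to0$ in $L^1_{\rm loc}$.

By Lemma \ref{lem:thin}, each compact subset of $\Omega$ lies in $\{w_k>0\}$ for large $k$. On such sets, \eqref{eq:growth} and \eqref{eq:interior} bound the derivatives of $w_k$ independently of $k$. The bounds are uniform down to $s=0$, because the cylinder in \eqref{eq:interior} extends only toward larger $s$. Hence a subsequence converges, uniformly on compact subsets of $\Omega$, to a radial function $w\ge0$ which satisfies the bound \eqref{eq:growth}. By dominated convergence, $w_k\to w$ also in $L^1_{\rm loc}([0,\infty)\times\R^n)$. Therefore $Lw=0$ in all of $(0,\infty)\times\R^n$.

\emph{Step 2: the limit is constant.} Let $\rho\to\infty$ in \eqref{eq:interior}. By \eqref{eq:growth} the maximum there is $O(\rho^3)$, so $\partial_s^jD_y^\alpha w=0$ whenever $2j+|\alpha|\ge4$. Thus $w$ is a linear combination of the monomials $s^jy^\alpha$ with $2j+|\alpha|\le3$. Since it is radial and $Lw=0$,
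\[
w=c+c'(|y|^2-2ns)
\]
for some constants $c,c'$. The function $|y|^2-2ns$ is unbounded both above and below, so $w\ge0$ forces $c'=0$. By \eqref{eq:normal}, $0\le c\le1$.

\emph{Step 3: control near the axis.} Fix $\eps\in(0,1)$. On the closure of $D=(0,2)\times B_\eps$ consider
\[
\psi(s,y)=3e^{(s-2)/\eps^2}\Big(2-\frac{|y|^2}{\eps^2}\Big)>0,\qquad
L\psi=\frac3{\eps^2}\,e^{(s-2)/\eps^2}\Big(2-\frac{|y|^2}{\eps^2}-2n\Big)\le0 .
\]
Where $s=2$ we have $|w_k|\le2^{3/2}<\psi$, by \eqref{eq:growth}. Where $|y|=\eps$ we have $0<w_k\le c+\eps$ for large $k$. The functions $w_k-c-\eps-\psi$ and $-w_k-\psi$ can be positive only where $w_k\ne0$, and there $Lw_k=0$. The maximum principle applies to both, and yields
\[
-\psi\le w_k\le c+\eps+\psi\qquad\text{in }\bar D .
\]
For $s\le1$ we have $\psi\le6e^{-1/\eps^2}$. Since $w_k(s,0)\le0$ by hypothesis (4), and $\eps$ is arbitrary, the lower bound shows that $w_k(\cdot,0)\to0$ uniformly on $[0,1]$. The upper bound, combined with the uniform convergence for $\eps\le|y|\le1$, shows that for large $k$
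\[
1=\max_{[0,1]\times\bar B_1}|w_k|\le c+\eps+6e^{-1/\eps^2}.
\]
Letting $\eps\to0$, we conclude that $c=1$.
\end{proof}

\begin{theorem}\label{thm:blowup}
As $t\searrow0$, we have $w^t\to1$ uniformly on compact subsets of $\Omega$, and $w^t(\cdot,0)\to0$ uniformly on $[0,1]$. For small $t$, the bound $|w^t(s,y)|\le2\max\{1,s,|y|^2\}^{3/2}$ holds on the domain of $w^t$.
\end{theorem}

\begin{proof}
Let $q(\sigma)=\sigma^{-3/2}m(\sigma)$. Given $t$, let $T=T(t)$ be a maximum point of $q$ on $[t,t_0]$. Then $T$ is a good scale. By Lemma \ref{lem:rough}, $q(T)\ge q(t)\ge\delta t^{-1/2}$, and since $m$ is bounded, $T\to0$ as $t\to0$. Lemma \ref{lem:good} now gives
\[
1\ge\frac{m(T/2)}{m(T)}\ge w^T\big(0,2^{-1/2}\big)\longrightarrow1 .
\]
In particular $q(T/2)>q(T)$ for small $t$. By the choice of $T$, this is possible only if $T/2<t$. Consequently $\lambda:=t/T\in(\frac12,1]$ and $m(T)/m(t)\to1$. All three claims follow from Lemma \ref{lem:good}, the bound \eqref{eq:growth} for $w^T$, and the identity
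\[
w^t(s,y)=\frac{m(T)}{m(t)}\,w^T\big(\lambda s,\sqrt\lambda\,y\big).\qedhere
\]
\end{proof}

\section{The differential relation}\label{sec:relations}

Let $G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$, so that $\partial_tG=\Delta G$. Fix $\zeta\in C_c^\infty(B_{\sqrt{t_0}})$ with $0\le\zeta\le1$ and $\zeta=1$ near the origin, and define
\[
E(t)=\int(v-\chi)(t,x)\,\zeta(x)\,G(t,x)\,dx,\qquad \kappa=\frac{\omega_{n-1}}{2(4\pi)^{n/2}} .
\]

\begin{theorem}\label{thm:relations}
The function $E$ is continuously differentiable on $(0,t_0)$, and
\[
E(t)\sim m(t)\sim\ell(t),\qquad tE'(t)\sim\kappa\,h^{n/2}(t).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:blowup} and bounded convergence, the first term on the right of \eqref{eq:inner} tends to $1$ and the second to $0$. So $\ell\sim m$. Next, the substitution $x=\sqrt t\,y$ gives
\[
\frac{E(t)}{m(t)}=\int w^t(1,y)\,\zeta(\sqrt t\,y)\,G(1,y)\,dy+O\Big(\frac{h^{n/2}(t)}{m(t)}\Big).
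\]
The integral tends to $\int G(1,y)\,dy=1$ by Theorem \ref{thm:blowup} and dominated convergence, and the remainder tends to $0$ by Lemma \ref{lem:rough}. So $E\sim m$.

Now use \eqref{eq:weak} with $\phi=\zeta G$ and $t_1>0$. The spatial integral on its right side is continuous in $t$, so $E$ is $C^1$. The function $\partial_t\phi-\Delta\phi=-2\nabla\zeta\cdot\nabla G-G\Delta\zeta$ vanishes in a fixed neighborhood of $x=0$, and is therefore $O(e^{-a/t})$ for some $a>0$. For small $t$ we also have $\zeta=1$ on $B_{g(t)}$. Since $-t\,\partial_tG=(\frac n2-\frac{|x|^2}{4t})G$ and $|B_{g}|=\omega_{n-1}g^n/n$, we obtain
\[
tE'(t)=\int_{B_{g(t)}}\Big(\frac n2-\frac{|x|^2}{4t}\Big)G(t,x)\,dx+O(e^{-a/t})
=\kappa\,h^{n/2}\big(1+O(h)\big)+O(e^{-a/t}).
\]
Finally, $\sqrt h\ge\ell\ge m/2\ge\delta t/2$ for small $t$, so the last term is $o(h^{n/2})$.
\end{proof}

\section{ODE analysis}\label{sec:ode}

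It remains to integrate the relations of Theorem \ref{thm:relations}. We use the variable $\tau=-\log t\to\infty$, for which $\frac d{d\tau}=-t\frac d{dt}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $n\ge3$, and set $z=2(n-2)E$. By Theorem \ref{thm:relations} and \eqref{eq:ell}, we have $z\sim h$ and $\frac{dz}{d\tau}\sim-2(n-2)\kappa\,z^{n/2}$. Hence
\[
\frac d{d\tau}\,z^{1-n/2}\longrightarrow(n-2)^2\kappa=c_n^{2-n}.
\]
Integrating gives $h^{1-n/2}\sim z^{1-n/2}\sim c_n^{2-n}\tau$, that is,
\[
\frac{g(t)}{\sqrt t}=\sqrt{h(t)}\sim c_n\,|\log t|^{-\frac1{n-2}} .
\]

If $n=2$, then $\kappa=\frac14$, and the relations read $E\sim\frac h4\log\frac1h$ and $tE'\sim\frac h4$. Set $z=\log\frac1E$. The first relation implies $z\sim\log\frac1h$, so
\[
\frac d{d\tau}\,z^2=2z\,\frac{tE'}E\sim\frac{2z}{\log(1/h)}\longrightarrow2 .
\]
Therefore $\log\frac1h\sim z\sim\sqrt{2\tau}$, and
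\[
g(t)=\sqrt t\,\exp\Big(-\frac12\log\frac1h\Big)=\sqrt t\,\exp\Big(-\sqrt{\tau/2}+o(\sqrt\tau)\Big).\qedhere
\]
\end{proof}

\begin{remark}
The proof also gives the temperature at the moment of extinction. Since $w^t(0,1)\to1$ and $m\sim\ell$, we have $u(0,r)/\ell(r^2)\to1$ as $r\searrow0$. For $n\ge3$ this says
\[
u(0,r)=\frac{c_n^2}{2(n-2)}\,|2\log r|^{-\frac2{n-2}}\,(1+o(1)).
\]
\end{remark}

\end{document}
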